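\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{remark*}{Remark}

\def\R{\mathbb R}
\def\S{\mathbb S}
\def\B{\mathbb B}
\def\s{\sigma}
\def\e{\varepsilon}

\begin{document}

\title[The multilinear spherical maximal function on the line]
{A pointwise bound for the multilinear spherical maximal function on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dosidis and Ramos on the
$L^{p_1}(\R)\times\dots\times L^{p_m}(\R)\to L^p(\R)$ bounds for the multilinear
spherical maximal function. H\"older's inequality on the sphere dominates the
operator by a product of Hardy--Littlewood maximal functions in the whole range,
so no interpolation is needed. One family of test functions gives all the
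necessary conditions for strong type. It also shows that the original statement
needs a correction when some $p_i=1$, where only the weak-type bound holds.
\end{abstract}
\maketitle

\section*{Introduction}

Whether a function can be recovered almost everywhere from its means over small
spheres is a question about the spherical maximal operator. By the theorems of
Stein \cite{S} and Bourgain \cite{B}, that operator is bounded on $L^p(\R^n)$,
$n\ge2$, exactly when $p>\frac n{n-1}$. A bilinear version was introduced by Geba,
Greenleaf, Iosevich, Palsson, and Sawyer \cite{GGIPS} and studied further in
\cite{BGHHO,HHY}. For $n\ge 2$, Jeong and Lee \cite{JL} found its sharp open range
by slicing the sphere, and Dosidis \cite{D} extended their method to more
functions. See \cite{Bor} for a survey.

This note concerns $n=1$. For $m\ge2$ and Borel functions
$\vec f=(f_1,\dots,f_m)$ on $\R$, put
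\[
S^m_t(\vec f)(x)=\int_{\S^{m-1}}\prod_{j=1}^m|f_j(x-ty_j)|\,d\s(y),
\qquad S^m(\vec f)(x)=\sup_{t>0}S^m_t(\vec f)(x),
\]
where $\s$ is surface measure; its normalization affects only constants. Our
counterexamples are positive, so the results also hold with the absolute value
outside the integral. Throughout, $1\le p_j\le\infty$ and
$\frac1p=\sum_j\frac1{p_j}$. We ask when there is a constant $C$ such that, for
all Schwartz functions,
\begin{align}
\|S^m(\vec f)\|_{L^p}&\le C\prod_{j=1}^m\|f_j\|_{L^{p_j}},\label{strong}\\
\text{or}\qquad
\|S^m(\vec f)\|_{L^{p,\infty}}&\le C\prod_{j=1}^m\|f_j\|_{L^{p_j}}.\label{weak}
\end{align}

The bilinear case was settled by Dosidis and Ramos \cite{DR}. Christ and Zhou
\cite{CZ} obtained the positive part independently, and the necessity of
$p_1,p_2\ge2$ goes back to Heo, Hong, and Yang \cite{HHY}.

\begin{theorem}\label{th:S2}
Let $m=2$. If $p_1,p_2>2$, then \eqref{strong} holds, and $S^2$ extends to a
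bounded continuous map $L^{p_1}\times L^{p_2}\to L^p$. The continuous extension is
unique on the closure of the Schwartz pairs, which is the whole space when
$p_1,p_2<\infty$. If $p_1\le2$ or $p_2\le 2$, then even \eqref{weak} fails.
\end{theorem}

The next statement is the main theorem of \cite{DR}, with one correction that we
explain below.

\begin{theorem}\label{th:Sm}
Let $m\ge2$. The strong-type bound \eqref{strong} holds if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_{j=1}^m\frac1{p_j}<m-1$,
\item $\sum_{j\ne i}\frac1{p_j}<m-\frac32$ for every $i$,
\item $p_i>1$ for every $i$.
\end{enumerate}
In particular, it fails if one of the sums in \textup{(b)} equals $m-\frac32$. The
weak-type bound \eqref{weak} holds whenever \textup{(a)} and \textup{(b)} do. If
$(\frac1{p_1},\dots,\frac1{p_m})$ is a nonzero vertex of $[0,1]^m$, then
\textup{(a)} and \textup{(b)} are also necessary for \eqref{weak}.
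\end{theorem}

In \cite[Theorem 2]{DR}, condition (c) excludes only the nonzero vertices of the
cube. In that form the theorem is false. For example, $m=3$ and
$(p_1,p_2,p_3)=(1,4,\infty)$ satisfy the three original conditions, but we shall
see that \eqref{strong} fails there. The two versions disagree only at points
where (a) and (b) hold, some $p_i=1$, and some $p_j$ lies in $(1,\infty)$. At all
those points we disprove \eqref{strong} and prove \eqref{weak}. Every other
assertion of the original theorem is contained in Theorem~\ref{th:Sm}. The same
obstruction for $n\geq2$ was found by Vergara \cite{V}.

The proof in \cite{DR} has three stages. It treats $m=2$ by inserting power
weights, slices the sphere into circles to cover the case in which two exponents
exceed $2$, and reaches the remaining exponents by multilinear interpolation. We
show instead that (a) and (b) always give a pointwise bound
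\[
S^m(\vec f)\lesssim\prod_{j=1}^m\big(M|f_j|^{s_j}\big)^{1/s_j},
\]
where $M$ is the centered Hardy--Littlewood maximal operator, and $s_j<p_j$ unless
$s_j=p_j=1$. The argument is the same for every $m$, and the strong and weak bounds
follow at once. For $m=2$, pointwise bounds of this kind are already in
\cite{CZ,DR} and in the work of Bhojak, Choudhary, Shrivastava, and Shuin
\cite{BCSS}, so the gain is mainly for $m\ge3$.

The key inequality, Lemma~\ref{lm:young}, is Young's convolution inequality in the
variables $y_j^2$, and we prove it by the classical factorization used for Young's
inequality. We take slicing from \cite{JL}, and the absorption of an integrable
power weight into $M$ from \cite{DR}. Restricting to a region where one coordinate
is large is a familiar step for the averages of fixed radius, which were studied in
\cite{O,BS,SS}.

For necessity, we concentrate some of the functions at the origin and give the
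others a truncated critical tail. Concentrating $m$, $m-1$, or one of them yields
(a), (b), or (c), with strict inequality in each case. The first two configurations
are those of \cite{DR}, and the third is that of \cite{V}. Treating them together
replaces the separate endpoint computations of \cite{DR}.

Weak type on the boundary of the region is left open in \cite{DR}, and restricted
weak type on some boundary segments is proved in \cite{BCSS}. A remark below shows
that \eqref{weak} holds when $\frac1p=m-1$ and (b) is satisfied. We do not address
weak type on the faces where (b) becomes an equality, except for $m=2$.

\section*{Boundedness of the maximal function}

We use the following standard facts; see \cite[Sections 1.1 and 2.1]{G}. Write
$M_qf=(M|f|^q)^{1/q}$ for $1\le q<\infty$. Then $M_qf\le M_sf$ for $q\le s$, and
$M_q$ maps $L^q$ to $L^{q,\infty}$ and $L^s$ to $L^s$ for $q<s\le\infty$.
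H\"older's inequality holds for weak spaces in the form
$\|\prod_j g_j\|_{L^{p,\infty}}\lesssim\prod_j\|g_j\|_{L^{p_j,\infty}}$. For
$1\le q<2$ the weight $|u|^{1-q}$ is even, decreasing in $|u|$, and integrable on
$[-1,1]$, so
\begin{equation}\label{weight}
\int_{-1}^1|f(x-tu)|^q\,|u|^{1-q}\,du\le\frac2{2-q}\,M_qf(x)^q
\qquad(t>0,\ 1\le q<2).
\end{equation}
Finally, for $1\le\ell<m$ and Borel $\Phi\ge0$, the coarea formula gives
\begin{equation}\label{slice}
\int_{\S^{m-1}}\Phi\,d\s
=\int_{\B^{m-\ell}}\int_{\S^{\ell-1}}\Phi(r\omega,z)\,d\s(\omega)\,r^{\ell-2}\,dz,
\qquad r=\sqrt{1-|z|^2}.
\end{equation}
Here $\B^{m-\ell}$ is the unit ball, $\S^0$ carries counting measure, and the
coordinates may be permuted.

By \eqref{slice}, each $y_j$ has an integrable density under $\s$. Hence
$S^m(\vec f)$ is unchanged if the $f_j$ are altered on null sets. Also,
$S^m_t(\vec f)$ is continuous when the $f_j$ are bounded, so by truncation
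$S^m(\vec f)$ is always lower semicontinuous, and in particular measurable.

\begin{lemma}\label{lm:young}
Let $\theta_1,\dots,\theta_m\in[0,1)$ have sum $1$, and put $q_j=1/(1-\theta_j)$.
For Borel functions $F_j\colon[-1,1]\to[0,\infty)$,
\[
\int_{\S^{m-1}}\prod_{j=1}^mF_j(y_j)\,d\s(y)
\le2\prod_{j=1}^m\Big(\int_{-1}^1F_j(u)^{q_j}\,|u|^{1-q_j}\,du\Big)^{1/q_j}.
\]
\end{lemma}

\begin{proof}
Let $h_j(u)=F_j(u)^{q_j}|u|^{1-q_j}$, so that
$F_j(u)=|u|^{\theta_j}h_j(u)^{1-\theta_j}$ for $u\ne0$. Since
$\sum_{i\ne j}\theta_i=1-\theta_j$, almost everywhere on the sphere we have
\[
\prod_{j=1}^mF_j(y_j)=\prod_{i=1}^m\Big(|y_i|\prod_{j\ne i}h_j(y_j)\Big)^{\theta_i}.
\]
In \eqref{slice} with $\ell=1$, the factor $|y_i|=r$ cancels the Jacobian $r^{-1}$.
Thus
\[
\int_{\S^{m-1}}|y_i|\prod_{j\ne i}h_j(y_j)\,d\s(y)\le2\prod_{j\ne i}\int_{-1}^1h_j.
\]
H\"older's inequality with exponents $1/\theta_i$ now gives the bound
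$2\prod_j(\int_{-1}^1 h_j)^{1-\theta_j}$.
\end{proof}

\begin{prop*}
Assume \textup{(a)} and \textup{(b)}. There are $s_j\in[1,\infty)$, with $s_j<p_j$
if $p_j>1$ and $s_j=1$ if $p_j=1$, such that for all Borel functions $f_j$ and all
$x\in\R$,
\begin{equation}\label{pointwise}
S^m(\vec f)(x)\lesssim\prod_{j=1}^mM_{s_j}f_j(x).
\end{equation}
\end{prop*}

\begin{proof}
In terms of $b_j=1-\frac1{p_j}\in[0,1]$, conditions (a) and (b) read
\begin{equation}\label{ab}
\sum_{j}b_j>1,\qquad\sum_{j\ne i}b_j>\frac12\quad\text{for every }i.
\end{equation}

Suppose first that all $p_j>1$. The sphere is covered by the $m$ sets
$\Sigma_k=\{|y_k|\ge m^{-1/2}\}$. Fix $k$ and put
\[
c_k=b_k,\qquad c_j=\min\{b_j,\tfrac12\}\quad(j\ne k),\qquad c=\sum_jc_j .
\]
Then $c>1$. Indeed, if $c_j=b_j$ for all $j$, this is the first inequality in
\eqref{ab}. If $c_i<b_i$ for exactly one $i$, then
$c=\frac12+\sum_{j\ne i}b_j>1$ by the second. If $c_i<b_i$ for two or more indices,
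then $c\ge1+b_k>1$.

The numbers $\theta_j=c_j/c$ therefore have sum $1$ and satisfy $0<\theta_j<c_j$.
For $q_j=1/(1-\theta_j)$ this gives
\[
q_j<p_j\quad\text{for all }j,\qquad q_j<2\quad\text{for }j\ne k.
\]
Apply Lemma~\ref{lm:young} to $F_j(u)=|f_j(x-tu)|$, with $F_k$ cut off to
$|u|\ge m^{-1/2}$. The factors with $j\ne k$ are controlled by \eqref{weight}. In
the $k$th factor the weight is bounded on the support of $F_k$. Hence, uniformly in
$t$,
\[
\int_{\Sigma_k}\prod_{j=1}^m|f_j(x-ty_j)|\,d\s(y)\lesssim\prod_{j=1}^mM_{q_j}f_j(x).
\]
Summing over $k$ gives \eqref{pointwise}, with $s_j$ the largest of the $m$ values
of $q_j$.

Now suppose that $p_j>1$ exactly for $j\le\ell$, where $\ell<m$. The remaining
$b_j$ vanish, so $b_1,\dots,b_\ell$ still satisfy \eqref{ab}, and in particular
$\ell\ge2$. Thus $r^{\ell-2}\le1$ in \eqref{slice}, and
\begin{align*}
S^m_t(\vec f)(x)
&\le\int_{\B^{m-\ell}}S^\ell_{tr}(f_1,\dots,f_\ell)(x)
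\prod_{j>\ell}|f_j(x-tz_{j-\ell})|\,dz\\
&\lesssim S^\ell(f_1,\dots,f_\ell)(x)\prod_{j>\ell}Mf_j(x).
\end{align*}
The first case applies to $S^\ell$ and finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:S2} and \ref{th:Sm}, boundedness part]
Assume (a) and (b). Each $M_{s_j}$ in \eqref{pointwise} maps $L^{p_j}$ to
$L^{p_j,\infty}$, and to $L^{p_j}$ if $p_j>1$. H\"older's inequality gives
\eqref{weak}, and it gives \eqref{strong} under (c). Both hold for all
$f_j\in L^{p_j}$.

For $m=2$, conditions (a)--(c) amount to $p_1,p_2>2$. The defining formula then
provides the extension. It is continuous because
\[
|S^2(f,g)-S^2(\tilde f,\tilde g)|\le S^2(f-\tilde f,g)+S^2(\tilde f,g-\tilde g)
\quad\text{almost everywhere},
\]
and uniqueness on the closure of the Schwartz pairs follows.
\end{proof}

\begin{remark*}
If $\frac1p=m-1$ and \textup{(b)} holds, then $\sum_jb_j=1$ and every
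$b_j<\frac12$. Lemma~\ref{lm:young} with $\theta_j=b_j$, together with
\eqref{weight}, gives $S^m(\vec f)\lesssim\prod_jM_{p_j}f_j$, and hence
\eqref{weak}. For instance, $S^3$ maps $L^{3/2}\times L^{3/2}\times L^{3/2}$ to
$L^{1/2,\infty}$.
\end{remark*}

\section*{Counterexamples}

\begin{proof}[Proof of Theorem \ref{th:S2}, counterexample part]
We use a smooth version of the example in \cite{DR}. By symmetry, assume
$p_1\le2$. For $0<\e<\frac12$, let $g(u)=e^{-u^2}$ and
$f(u)=(u^2+\e^2)^{-1/4}e^{-u^2}$. Then
$\|f\|_{L^{p_1}}\|g\|_{L^{p_2}}\lesssim(\log\frac1\e)^{1/2}$. For $1\le x\le2$,
take $t=x$. Then $g(x-ty_2)\gtrsim1$ on the circle, and the substitution $u=x-xy$
gives
\[
S^2(f,g)(x)\gtrsim\int_0^1\frac{f(x-xy)}{\sqrt{1-y^2}}\,dy
\gtrsim\int_0^1\frac{f(u)}{\sqrt u}\,du\gtrsim\log\frac1\e .
\]
Letting $\e\to0$ contradicts \eqref{weak}.
\end{proof}

All the necessary conditions in Theorem~\ref{th:Sm} come from the following test.

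\begin{lemma}\label{lm:test}
Let $I\subset\{1,\dots,m\}$ be nonempty and let $\lambda,\gamma>0$. Suppose that
the sets
\[
E_\delta=\{y\in\S^{m-1}:|1-\lambda y_j|\le\delta\text{ for all }j\in I\}
\]
satisfy $\s(E_\delta)\gtrsim\delta^\gamma$ for $0<\delta\le1$. Put
$\alpha=\sum_{j\in I}\frac1{p_j}$. Then \eqref{strong} implies $\alpha<\gamma$, and
\eqref{weak} implies $\alpha\le\gamma$.
\end{lemma}

\begin{proof}
Let $\beta=\frac1p-\alpha$. For $R\ge2$, take the Schwartz functions
\[
f_j(u)=e^{-u^2}\quad(j\in I),\qquad
f_j(u)=(1+u^2)^{-1/(2p_j)}e^{-u^2/R^2}\quad(j\notin I).
\]
They satisfy $\prod_j\|f_j\|_{L^{p_j}}\lesssim(\log R)^\beta$. Let $1\le x\le R$,
$t=\lambda x$, and $y\in E_{1/x}$. Then $|x-ty_j|\le1$ for $j\in I$, and
$|x-ty_j|\le(1+\lambda)x$ for the other $j$. Therefore
\[
S^m(\vec f)(x)\gtrsim\s(E_{1/x})\,x^{-\beta}\gtrsim x^{\alpha-\gamma}\,x^{-1/p}
\qquad(1\le x\le R).
\]
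If $\alpha\ge\gamma$, then $p<\infty$ and
$\|S^m(\vec f)\|_{L^p}\gtrsim(\log R)^{1/p}=(\log R)^{\alpha+\beta}$. This
contradicts \eqref{strong} as $R\to\infty$. If $\alpha>\gamma$, the interval
$[R/2,R]$ gives $\|S^m(\vec f)\|_{L^{p,\infty}}\gtrsim R^{\alpha-\gamma}$, which
contradicts \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Sm}, counterexample part]
We apply Lemma~\ref{lm:test} three times.

\smallskip
\noindent\textit{Condition (a).} Take $I=\{1,\dots,m\}$ and $\lambda=\sqrt m$. The
set $E_\delta$ contains the spherical cap of radius $\delta/\lambda$ about
$(1,\dots,1)/\lambda$, so we may take $\gamma=m-1$.

\smallskip
\noindent\textit{Condition (b).} Take $I=\{j:j\ne i\}$ and $\lambda=\sqrt{m-1}$. On
the cube $Q=(\frac{1-\delta}\lambda,\frac1\lambda)^{m-1}$ we have
$0<1-|z|^2\le2\delta$. By \eqref{slice} with $\ell=1$,
\[
\s(E_\delta)\ge\int_Q\frac{dz}{\sqrt{1-|z|^2}}\gtrsim\delta^{m-1}\delta^{-1/2},
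\]
so we may take $\gamma=m-\frac32$.

\smallskip
\noindent\textit{Condition (c).} Take $I=\{i\}$ and $\lambda=2$. By \eqref{slice}
with $\ell=m-1$,
\[
\s(E_\delta)\gtrsim\int_{(1-\delta)/2}^{1/2}(1-z^2)^{(m-3)/2}\,dz\gtrsim\delta,
\]
so we may take $\gamma=1$.

\smallskip
Thus \eqref{strong} implies (a), (b), and (c). Finally, suppose that \eqref{weak}
holds at a vertex of $[0,1]^m$. The second application gives
$\sum_{j\ne i}\frac1{p_j}\le m-\frac32$ for every $i$. These sums are integers, so
they are at most $m-2$, and (b) holds. In particular some $p_i$ is infinite. For
that $i$ the sum equals $\frac1p$, which gives (a).
\end{proof}

\end{document}
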